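\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A variational proof of linear relaxation to planar Travelling Waves in Inertial Confinement Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Monsaingeon's theorem on the damping of wrinkled thermal waves in a model of Inertial Confinement Fusion: the linearized problem has a unique principal eigenvalue, which is simple, is the smallest eigenvalue, and behaves like $\gamma_0k^{1-\frac1{m-1}}$ for large wavenumbers $k$. We write this eigenvalue as the infimum of a Rayleigh quotient, which is explicit below the ignition temperature, and pass to the limit with Hardy's inequality. The argument covers every conductivity exponent $m>2$ and the whole physical range $1\ll k\ll(\eps')^{-(m-1)}$, where $\eps'$ is the temperature ratio.
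\end{abstract}

\section{Introduction}
In Inertial Confinement Fusion (ICF) a thermal wave driven by a laser advances into cold fuel. The heat conductivity of the plasma is a power $T^{m-1}$ of its temperature, with $m=7/2$ for Spitzer's law, and the reduced temperature rises across the wave from $\eps'\ll1$ to $1$. Diffusion lengths thus range from $(\eps')^{m-1}$, at the thin \textit{ablation front} which borders the fuel, up to order one. Wrinkles of this front are smoothed out by transversal conduction. The question is how fast this happens when their wavelength lies between the two extreme lengths, that is for wavenumbers $1\ll k\ll(\eps')^{-(m-1)}$.
\par
A damping rate of order $k^{1-\frac1{m-1}}$ was predicted for large $m$ by Sanz, Masse and Clavin \cite{SMC}. Following a proposal of Clavin and Masse \cite{CM} to study this effect without the hydrodynamics, Clavin, Masse and Roquejoffre \cite{CMR} proved a similar law, with a logarithmic correction, for a first thermal model. Monsaingeon \cite{M} then derived the model considered below and established the pure power law for $m>3$ and $1\ll k\ll1/\eps'$, up to an arbitrarily small power of $\eps'$. His proof, the only one we know of, builds an asymptotic expansion in the cold zone, analyses a singular Sturm-Liouville problem in the hot zone, and matches the two through an Evans function and an implicit function theorem.
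\par
In this paper we prove the same theorem by comparing two Rayleigh quotients. The main observation is that, once the perturbation is divided by the derivative of the wave and temperature is used as the independent variable, a single explicit formula describes the quotient both inside and outside the boundary layer. There is then nothing to match, and the limiting equation never has to be solved. The model, the scaling, the limiting equation and the role of the derivative of the wave in the cold zone all come from \cite{M}, but we use none of the results proved there. Our tools are classical: symmetrization by a weight as in Sattinger \cite{S}, Jacobi's factorization by a positive solution (used for fronts with degenerate diffusion in \cite{LLP}, for instance), and Hardy's inequality \cite{HLP}.

\section{Model and contents}
Let $m>2$ and write $n:=m-2$. In Lagrangian coordinates, and in a frame moving with speed $c$, the model of \cite{M} for the unknown $\mu=T^n$ is
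$$
\partial_t\mu+c\partial_x\mu-\Big(\mu\partial_{xx}\mu+\frac1n(\partial_x\mu)^2\Big)-\Big(\mu^{\frac mn}\partial_{yy}\mu+\frac2n\mu^{\frac2n}(\partial_y\mu)^2\Big)=G(\mu),
$$
with $\mu=\eps$ at $x=-\infty$ and $\mu=1$ at $x=+\infty$. The reaction term is smooth and of \textit{ignition type}: for some $\theta\in]0,1[$,
$$
G=0\text{ on }[0,\theta],\qquad G>0\text{ on }]\theta,1[,\qquad G(1)=0,\qquad G'(1)<0.
$$
We always take $0<\eps<\theta$, and set $\eps':=\eps^{1/n}$, $\theta':=\theta^{1/n}$. The planar wave $p=p_\eps(x)\in]\eps,1[$ and its speed $c=c_\eps>0$ are determined by
\begin{equation}
-pp''+\Big(c-\frac{p'}n\Big)p'=G(p),\qquad p(-\infty)=\eps,\quad p(0)=\theta,\quad p(+\infty)=1.
\label{eq:wave}
\end{equation}
An infinitesimal perturbation $u(x)e^{-st+iky}$ of this wave satisfies
\begin{equation}
-pu''+\Big(c-\frac{2p'}n\Big)u'+\Big(k^2p^{\frac mn}-p''-G'(p)\Big)u=su,
\label{eq:lin}
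\end{equation}
whose characteristic exponents at $-\infty$ are
$$
r^\pm=\frac{c\pm\sqrt{c^2+4\eps(k^2\eps^{m/n}-s)}}{2\eps},\qquad \re r^+\geq\re r^-.
$$
As in \cite{M}, a solution has \textit{maximal decay} if $u=\mathcal O(|e^{r^+x}|)$ when $x\to-\infty$. An \textit{eigenfunction} is a non-zero solution of \eqref{eq:lin} with maximal decay and $u(+\infty)=0$. The corresponding $s$ is an \textit{eigenvalue}, called \textit{principal} if $u$ can be chosen positive.
\par
We work in the double limit
\begin{equation}
k\to+\infty,\qquad k(\eps')^{m-1}\to0,
\label{eq:regime}
\end{equation}
which forces $\eps\to0$. Let $\D$ be the space of real Lipschitz functions on $[0,+\infty[$ which are constant near $0$ and vanish near $+\infty$, and define
\begin{equation}
\Lambda:=\inf_{f\in\D\setminus\{0\}}\frac{\int_0^\infty\big(z^{2-n}f_z^2+z^mf^2\big)\,dz}{\int_0^\infty f^2\,dz}.
\label{eq:Lambda}
\end{equation}
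This finite number depends only on $m$. We shall prove:

\begin{theo}
Let $m>2$ and let $G$ be of ignition type. There is $\delta>0$ such that, whenever $k>1/\delta$ and $k(\eps')^{m-1}<\delta$,
\begin{enumerate}[(i)]
\item equation \eqref{eq:lin} has a principal eigenvalue $s(\eps,k)>0$, whose eigenspace is one-dimensional;
\item every other eigenvalue has real part larger than $s(\eps,k)$ and is not principal.
\end{enumerate}
Moreover $\Lambda>0$, the speed $c_\eps$ has a limit $c_0>0$ when $\eps\to0$, and in the double limit \eqref{eq:regime}
\begin{equation}
s(\eps,k)\sim\gamma_0k^{1-\frac1{m-1}},\qquad\gamma_0:=\Lambda c_0^{\frac m{m-1}}.
\label{eq:disp}
\end{equation}
\label{theo:main}
\end{theo}

This contains Theorem~1 of \cite{M}, which is stated for $m>3$ on the set
$$
\mathcal U=\big\{(\eps,k):\ k_0<k<\eps^{\eta-\frac1{m-2}}\big\},\qquad\eta>0.
$$
Indeed $k\eps'<1$ on $\mathcal U$, hence $k(\eps')^{m-1}<k^{2-m}$. Our hypotheses therefore hold on $\mathcal U$ for $k_0$ large, and letting $k\to+\infty$ in $\mathcal U$ implies \eqref{eq:regime}.
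\par
The proof takes three sections. In Section~\ref{section:wave} we collect the facts needed about the wave. In Section~\ref{section:rayleigh} we fix $(\eps,k)$ and show that the infimum of a Rayleigh quotient is the principal eigenvalue as soon as it lies below an explicit threshold. In Section~\ref{section:limit} we compute this infimum in the double limit and deduce Theorem~\ref{theo:main}.

\section{Planar travelling wave and limiting speed}
\label{section:wave}
In this section we reduce \eqref{eq:wave} to the standard flame equation. Let $T:=p^{1/n}$ be the temperature of the wave. In Aronson's variable $\xi=\int_0^xdx/p$, see \cite{A}, problem \eqref{eq:wave} becomes
\begin{equation}
-T_{\xi\xi}+cT_\xi=g(T),\qquad T(-\infty)=\eps',\quad T(0)=\theta',\quad T(+\infty)=1,
\label{eq:flame}
\end{equation}
with $g(T):=TG(T^n)/n$. This function is smooth on $[\eps',1]$, vanishes on $[\eps',\theta']\cup\{1\}$, is positive on $]\theta',1[$, and has $g'(1)<0$. For any such $g$ it is classical \cite{BNS,BN} that \eqref{eq:flame} has exactly one solution $(c,T)$ with $\eps'<T<1$, and that $c>0$, $T_\xi>0$ and $T_\xi(\pm\infty)=0$. Returning to $x$ by $dx=T^nd\xi$ gives the wave, and $p'>0$.

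\begin{prop}
Wherever $T\leq\theta'$ we have
\begin{equation}
pT'=c(T-\eps').
\label{eq:first}
\end{equation}
For fixed $\eps$, the triple $(p,p',p'')$ converges exponentially to $(\eps,0,0)$ at $-\infty$ and to $(1,0,0)$ at $+\infty$. Finally, $c_\eps$ has a limit $c_0\in]0,+\infty[$ when $\eps\to0$.
\label{prop:wave}
\end{prop}
\begin{proof}
Integrating \eqref{eq:flame} from $-\infty$ gives $T_\xi=c(T-\eps')$ as long as $T\leq\theta'$, which is \eqref{eq:first}. Hence $(T,T_\xi)$ converges exponentially at $-\infty$. It also does at $+\infty$, because $g'(1)<0$ makes $(1,0)$ a saddle point. Since $p,p',p''$ are smooth functions of $(T,T_\xi)$ and $|\xi|\geq|x|$, the second claim follows.
\par
On $[\theta',1[$ regard $P=T_\xi>0$ as a function of $T$, so that
$$
\frac{dP}{dT}=c-\frac gP,\qquad P(\theta')=c(\theta'-\eps'),\qquad P(1^-)=0.
$$
Consider two values $\eps_1,\eps_2$ whose speeds satisfy $c_1<c_2$. The difference $D=P_2-P_1$ has derivative $c_2-c_1+gD/(P_1P_2)$, which is positive wherever $D\geq0$. As $D(1^-)=0$ we must have $D(\theta')<0$, that is
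$$
1<\frac{c_2}{c_1}<\frac{\theta'-\eps_1'}{\theta'-\eps_2'}.
$$
Thus $\log c_\eps$ satisfies Cauchy's criterion when $\eps\to0$.
\end{proof}

\section{Maximal decay and Rayleigh quotient}
\label{section:rayleigh}
In this section $\eps$ and $k$ are fixed, so that $p$ is bounded away from zero and the arguments are the usual ones for a Schr\"odinger operator on the line.

\subsection{Symmetric form and boundary conditions}
Set
$$
b:=\frac1p\Big(c-\frac{2p'}n\Big),\qquad M(x):=\exp\Big(-\frac12\int_0^xb\Big),\qquad\phi:=Mu.
$$
Equation \eqref{eq:lin} is equivalent to
\begin{equation}
-p\phi''+V\phi=s\phi,\qquad V:=k^2T^m+p\Big(\frac{b^2}4-\frac{b'}2\Big)-p''-G'(p).
\label{eq:sym}
\end{equation}
By Proposition~\ref{prop:wave} the potential converges exponentially to its limits
$$
V(-\infty)=\frac{c^2}{4\eps}+k^2\eps^{\frac mn},\qquad V(+\infty)=\frac{c^2}4+k^2-G'(1).
$$
Both exceed the threshold
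$$
s_*:=\min\Big\{\frac{c^2}{4\eps},\,k^2\Big\}.
$$

\begin{lem}
Let $\re s<s_*$. A non-zero solution $u$ of \eqref{eq:lin} is an eigenfunction if and only if $\phi\in H^1(\R)$. In that case $\phi,\phi'$ decay exponentially at both ends and the eigenspace is one-dimensional.
\label{lem:decay}
\end{lem}
\begin{proof}
We use Levinson's theorem \cite[Chapter~3, Theorem~8.1]{CL} in the following form: if $q-\kappa^2$ is continuous and integrable on a half-line and $\re\kappa>0$, then $\phi''=q\phi$ has a basis of solutions with $\phi\sim e^{\pm\kappa x}$ and $\phi'\sim\pm\kappa e^{\pm\kappa x}$ at the infinite end. Here $q=(V-s)/p$.
\par
At $-\infty$ the number $\kappa^2=(V(-\infty)-s)/\eps$ has positive real part and $M\sim Ce^{-cx/(2\eps)}$. The two basis solutions thus give $u\sim C^{-1}e^{r^\pm x}$, where $r^\pm=\frac c{2\eps}\pm\kappa$.
\par
At $+\infty$ the number $\kappa^2=V(+\infty)-s$ has real part larger than $c^2/4$, so $\re\kappa>c/2$, and $M\sim Ce^{-cx/2}$. The two basis solutions give $u\sim C^{-1}e^{(c/2\pm\kappa)x}$, of which one is unbounded and the other tends to zero.
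\par
At each end, the boundary condition on $u$ therefore selects exactly the multiples of the basis solution for which $\phi$ decays. For all other solutions $\phi$ grows exponentially.
\end{proof}

\subsection{The principal eigenvalue}
For $\phi\in H^1(\R)$ define
$$
Q(\phi):=\int_\R\Big(|\phi'|^2+\frac Vp|\phi|^2\Big)dx,\qquad N(\phi):=\int_\R\frac{|\phi|^2}p\,dx,\qquad s_1:=\inf_{\phi\neq0}\frac{Q(\phi)}{N(\phi)}.
$$
The infimum is finite since $V$ is bounded, and it is the same over real or complex functions. We shall use Jacobi's identity twice: if $\psi''=q\psi$ and $w$ is locally Lipschitz, all being real, then
\begin{equation}
\big((\psi w)'\big)^2+q(\psi w)^2=\psi^2(w')^2+(\psi\psi'w^2)'.
\label{eq:jacobi}
\end{equation}

\begin{prop}
Assume $s_1<s_*$. Then $s_1$ is a principal eigenvalue with one-dimensional eigenspace. Every other eigenvalue has real part larger than $s_1$ and is not principal.
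\label{prop:principal}
\end{prop}
\begin{proof}
The continuous function $W=(V-s_1)/p$ has positive limits at $\pm\infty$. Choose a continuous, compactly supported $K\geq0$ with $\inf(W+K)>0$. Then
$$
0\leq Q(\phi)-s_1N(\phi)=\|\phi\|_*^2-\int K\phi^2,\qquad\|\phi\|_*^2:=\int\big((\phi')^2+(W+K)\phi^2\big)
$$
for real $\phi$, and $\|\cdot\|_*$ is an equivalent Hilbert norm on $H^1(\R)$. Take a minimizing sequence for $Q/N$ with $\|\phi_j\|_*=1$. Since $N(\phi_j)$ is bounded, $\int K\phi_j^2\to1$. A subsequence converges weakly in $H^1$ and locally uniformly to some $\phi$, and $\int K\phi^2=1\geq\|\phi\|_*^2$. Hence $\phi$ is a non-zero minimizer. So is $|\phi|$, which is therefore a $\mathcal C^2$ solution of \eqref{eq:sym} with $s=s_1$. A zero of $|\phi|$ would be a double zero, so $|\phi|>0$ by uniqueness for the Cauchy problem. Lemma~\ref{lem:decay} now gives the first assertion.
\par
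If $s$ is an eigenvalue with $\re s\leq s_1$, Lemma~\ref{lem:decay} allows us to multiply \eqref{eq:sym} by $\overline\phi$ and integrate by parts. This gives $s=Q(\phi)/N(\phi)\geq s_1$, so $s=s_1$.
\par
Finally let $s$ be any principal eigenvalue and $\psi=Mu>0$; by \eqref{eq:sym} $s$ is real. For real $\phi\in\mathcal C^1_c(\R)$, integrating \eqref{eq:jacobi} with $w=\phi/\psi$ gives $Q(\phi)-sN(\phi)=\int\psi^2(w')^2\geq0$. By density $s\leq s_1$, and so $s=s_1$.
\end{proof}

\section{Temperature variable and asymptotic problem}
\label{section:limit}
In this section we find the behaviour of $s_1$ in the double limit. The condition $s_1<s_*$ will follow from it.

\subsection{The rescaled quotient}
Define a temperature scale $h$ and a rate $S$ by
\begin{equation}
h:=\Big(\frac ck\Big)^{\frac1{m-1}},\qquad S:=c^2h^{-n}=k^2h^m=c^{\frac m{m-1}}k^{1-\frac1{m-1}},
\label{eq:scales}
\end{equation}
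and let
$$
z:=\frac{T(x)-\eps'}h,\qquad\tau:=\frac{\eps'}h,\qquad z_\theta:=\frac{\theta'-\eps'}h,\qquad Z:=\frac{1-\eps'}h.
$$
The map $x\mapsto z$ is an increasing diffeomorphism from $\R$ onto $]0,Z[$, and $T=h(z+\tau)$. Since $c\to c_0>0$ and $\tau^{m-1}=k(\eps')^{m-1}/c$, the double limit \eqref{eq:regime} gives
\begin{equation}
h\to0,\qquad\tau\to0,\qquad z_\theta\to+\infty.
\label{eq:small}
\end{equation}
Let $\D_Z$ consist of the functions of $\D$ which are supported in $[0,Z[$.

\begin{prop}
There are a positive measure $\nu$ and a positive function $A$ on $]0,Z[$ such that
\begin{equation}
\lambda:=\frac{s_1}S=\inf_{w\in\D_Z\setminus\{0\}}\frac{E(w)}{\int w^2d\nu},\qquad E(w):=\int\big(Aw_z^2+(z+\tau)^mw^2\big)\,d\nu,
\label{eq:quotient}
\end{equation}
and
\begin{equation}
d\nu=dz,\qquad A=\frac{z^2}{(z+\tau)^n}\qquad\text{on }]0,z_\theta].
\label{eq:explicit}
\end{equation}
\label{prop:quotient}
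\end{prop}
Nothing but the positivity of $A$ and $\nu$ will be used in the reaction zone $z>z_\theta$.
\begin{proof}
Differentiating \eqref{eq:wave} shows that $p'$ solves \eqref{eq:lin} with $k=s=0$. For any constant $C>0$ the positive function $\psi:=CMp'$ therefore satisfies $p\psi''=(V-k^2T^m)\psi$. Where $z\leq z_\theta$ we have $G(p)=0$, and \eqref{eq:wave} and \eqref{eq:first} give
$$
\frac{(\psi^2)'}{\psi^2}=\frac{2p''}{p'}-b=\frac2p\Big(c-\frac{p'}n\Big)-\frac1p\Big(c-\frac{2p'}n\Big)=\frac cp=\frac{z'}z.
$$
We may thus choose $C$ so that
\begin{equation}
\psi^2=cz=pz'\qquad\text{where }z\leq z_\theta.
\label{eq:psi}
\end{equation}
In particular $\psi$ and $\psi'=c\psi/(2p)$ decay exponentially at $-\infty$.
\par
For $w\in\D_Z$, the function $\phi(x)=\psi(x)w(z(x))$ is a multiple of $\psi$ near $-\infty$ and vanishes near $+\infty$. Such functions belong to $H^1(\R)$ and include all real functions of $\mathcal C_c^1(\R)$, so they suffice to compute $s_1$. Integrating \eqref{eq:jacobi} produces no boundary term, and
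$$
Q(\phi)=\int_\R\big(p(z')^2w_z^2+k^2T^mw^2\big)\frac{\psi^2}p\,dx,\qquad N(\phi)=\int_\R w^2\,\frac{\psi^2}p\,dx.
$$
Let $\nu$ be the image of $\psi^2dx/p$ under $x\mapsto z$, and let $A:=p(z')^2/S$. Since $k^2T^m=S(z+\tau)^m$ we obtain \eqref{eq:quotient}. For $z\leq z_\theta$, \eqref{eq:psi} gives $d\nu=z'dx=dz$ and $A=c^2z^2/(ST^n)=z^2/(z+\tau)^n$.
\end{proof}

\subsection{Convergence of the infimum}
Setting $\tau=0$ and $z_\theta=+\infty$ in Proposition~\ref{prop:quotient} gives the quotient \eqref{eq:Lambda}. To justify this limit we need to know that a function of bounded energy cannot concentrate at large $z$ or near $z=0$. The potential $(z+\tau)^m$ rules out the first possibility, and Hardy's inequality the second. Let us recall the latter. If $f$ is Lipschitz on $[0,a]$ and $f(a)=0$, an integration by parts and then the Cauchy-Schwarz inequality give
\begin{equation}
\int_0^af^2dz=-2\int_0^azff_z\,dz,\qquad\int_0^af^2dz\leq4\int_0^az^2f_z^2\,dz.
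\label{eq:hardy}
\end{equation}

\begin{prop}
We have $\Lambda\geq1-\frac2m>0$, and $\lambda\to\Lambda$ in the double limit \eqref{eq:regime}.
\label{prop:limit}
\end{prop}
\begin{proof}
\textit{Positivity.} Young's inequality gives $z^n\leq z^m+\frac2m$. For $f\in\D$ the identity in \eqref{eq:hardy} then yields
$$
\int f^2dz\leq\int\big(z^{2-n}f_z^2+z^nf^2\big)dz\leq\int\big(z^{2-n}f_z^2+z^mf^2\big)dz+\frac2m\int f^2dz,
$$
so $\Lambda\geq1-\frac2m$.
\par\medskip
\textit{Upper bound.} Fix $f\in\D\setminus\{0\}$. By \eqref{eq:small} its support eventually lies in $[0,z_\theta]$, where $A\leq z^{2-n}$, and then
$$
\lambda\int f^2dz\leq\int\big(z^{2-n}f_z^2+(z+\tau)^mf^2\big)dz.
$$
Since $\tau\to0$ and $f$ is arbitrary, $\limsup\lambda\leq\Lambda$.
\par\medskip
\textit{Lower bound.} Fix $R>1$ with $R^{-m}<\Lambda$. By \eqref{eq:small} we may assume $\tau\leq R^{-2}$ and $z_\theta\geq2R$. Write $\|\cdot\|$ for the norm of $L^2(\nu)$ and take $w\in\D_Z$ with $\|w\|=1$. Let $\chi$ be equal to $1$ on $[0,R]$, to $0$ on $[2R,+\infty[$, and affine in between. Define $f\in\D$ by
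$$
f:=w(1/R)\quad\text{on }[0,1/R],\qquad f:=\chi w\quad\text{on }[1/R,+\infty[.
$$
It is supported in $[0,2R]$, so that $\|f\|^2=\int f^2dz$.
\par
First, $f$ is close to $w$. On $]0,1/R]$ we have $z^2\leq(2/R)^nA$, and \eqref{eq:hardy} applied to $w-w(1/R)$ gives
\begin{equation}
\|w-f\|^2\leq4\int_0^{1/R}z^2w_z^2\,dz+\int_{z>R}w^2d\nu\leq\rho_R^2E(w),
\label{eq:mass}
\end{equation}
where $\rho_R:=\big(4(2/R)^n+R^{-m}\big)^{1/2}$.
\par
Next we bound the energy of $f$. On $[1/R,2R]$ we have $\tau\leq z/R$, hence $z^{2-n}\leq(1+1/R)^nA$, and also $z^{2-n}\chi_z^2\leq4R^{-n}$. The interval $[0,1/R]$, where $f$ is constant, contributes at most $R^{-m}\|f\|^2$ to the numerator of \eqref{eq:Lambda}. Writing $f_z=\chi w_z+\chi_zw$ on the rest and using Minkowski's inequality, we get
\begin{align*}
\sqrt{\Lambda-R^{-m}}\,\|f\|&\leq\Big(\int_{1/R}^{2R}\big(z^{2-n}f_z^2+z^mf^2\big)dz\Big)^{1/2}\\
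&\leq(1+1/R)^{n/2}\sqrt{E(w)}+2R^{-n/2}.
\end{align*}
By \eqref{eq:mass} we have $\|f\|\geq1-\rho_R\sqrt{E(w)}$. Letting $E(w)$ tend to its infimum $\lambda$ gives
$$
\sqrt{\Lambda-R^{-m}}\,\big(1-\rho_R\sqrt\lambda\big)\leq(1+1/R)^{n/2}\sqrt\lambda+2R^{-n/2}.
$$
The same inequality thus holds with $\lambda$ replaced by $\liminf\lambda\in[0,\Lambda]$, for every large $R$. Since $n>0$, letting $R\to+\infty$ gives $\Lambda\leq\liminf\lambda$.
\end{proof}

\begin{rmk}
The Euler-Lagrange equation of \eqref{eq:Lambda} is $-(z^{2-n}f_z)_z+z^mf=\Lambda f$. In the variable $\zeta=c_0^{-1/(m-1)}z^n/n$ it is the asymptotic problem studied in \cite[Section~5]{M}. We did not need to know whether the infimum \eqref{eq:Lambda} is attained.
\end{rmk}

\subsection{Proof of Theorem \ref{theo:main}}
We know from Propositions~\ref{prop:wave} and \ref{prop:limit} that $c_\eps\to c_0>0$ and $\Lambda>0$. In the double limit \eqref{eq:regime}, Proposition~\ref{prop:limit} and \eqref{eq:scales}--\eqref{eq:small} give
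$$
\frac{s_1}S\to\Lambda,\qquad\frac{s_*}S=\min\Big\{\frac1{4\tau^n},\frac1{h^m}\Big\}\to+\infty.
$$
Hence there is $\delta>0$ such that $0<s_1<s_*$ whenever $k>1/\delta$ and $k(\eps')^{m-1}<\delta$. For these parameters Proposition~\ref{prop:principal} proves (i) and (ii) with $s(\eps,k):=s_1$. Finally
$$
s(\eps,k)=\lambda\,c_\eps^{\frac m{m-1}}k^{1-\frac1{m-1}}\sim\Lambda c_0^{\frac m{m-1}}k^{1-\frac1{m-1}},
$$
which is \eqref{eq:disp}.\qed

\end{document}
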